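# Characteristic imset ideals of cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Gröbner basis for the characteristic imset ideal of a cycle, a problem left open by Hollering, Johnson, Portakal and Solus. The basis has degree three and squarefree initial terms. We prove that degree three is optimal: the ideal is generated by quadrics as soon as the cycle has five nodes, but its toric ring is never Koszul. It follows that a triangle-free graph has a characteristic imset ideal with a quadratic Gröbner basis if and only if it is a forest. More generally, we show that every 0/1-polytope is a face of the characteristic imset polytope of a bipartite graph, so neither the degree bound nor normality extends to all graphs.

## 1. Introduction

A directed acyclic graph (DAG) $D$ defines a statistical model through the conditional independence relations that it encodes. Different DAGs can define the same model, in which case they are Markov equivalent. The characteristic imset $c_D$ is a 0/1-vector that identifies the Markov equivalence class of $D$ [SHL10]. The characteristic imsets of all DAGs with a fixed skeleton $G$ are the vertices of a polytope $\mathrm{CIM}_G$. We denote its toric ideal by $I_G$ and its toric ring by $R_G$.

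These polytopes arise in causal discovery. They turn the search for a best-scoring model into a linear program, and several standard search algorithms walk along their edges [LRS23, LRS22]. Recent work extends the theory to directed graphs with cycles [JS25] and to bounded degree [CHC26].

The study of $I_G$ began in [HJPS22]. There the toric fiber product [Sul07] is generalized to an operation called quasi-independence gluing, which yields a squarefree quadratic Gröbner basis whenever $G$ is a tree. The ideal of the cycle $C_n$ is shown in [HJPS22, Section 5] to be a gluing of the ideals of two paths. However, the Gröbner bases constructed for paths fail the homogeneity condition needed to lift them, and finding a Gröbner basis for the cycle is left open.

Our approach does not lift Gröbner bases of paths. We distinguish two contexts, according to whether one fixed node is a collider. In each context the remaining nodes form a path, where monomials can be sorted. We then show that the exchanges between the two contexts never require more than three factors. This gives our first main theorem.

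**Theorem 1.1.** *Let $n\ge 4$.*

1. *The ideal $I_{C_n}$ has an explicit Gröbner basis of binomials of degree at most three with squarefree initial terms.*
2. *The ideal $I_{C_n}$ is generated by quadrics if and only if $n\ge5$.*
3. *The ring $R_{C_n}$ is not Koszul. Hence $I_{C_n}$ has no quadratic Gröbner basis, even after a linear change of coordinates.*

Part (3) contrasts with two closely related families. The stable set ideal of a cycle has a quadratic Gröbner basis [EN13, Theorem 8.1], and so does its cut ideal [Ohs26]. The stable set polytope of $C_n$ has just one more vertex than $\mathrm{CIM}_{C_n}$. The next two theorems show how far the results for trees and cycles extend.

**Theorem 1.2.** *If $R_G$ is Koszul, then $G$ is chordal. If $G$ is triangle-free, the following are equivalent: $R_G$ is Koszul; $I_G$ has a quadratic Gröbner basis; $G$ is a forest.*

**Theorem 1.3.** *Every nonempty set of 0/1-vectors is affinely isomorphic to the vertex set of a face of $\mathrm{CIM}_G$ for some bipartite graph $G$.*

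The paper is organized as follows. Section 2 collects background on toric ideals and characteristic imsets. Section 3 illustrates Theorem 1.1 on the two smallest cycles. In Section 4 we establish the combinatorial properties of stable sets behind the Gröbner basis. Finally, Section 5 contains the proofs of the main results. We assume familiarity with toric ideals at the level of [Stu96].

## 2. Preliminaries

### 2.1. Notation

We work over an arbitrary field $\mathbb K$. We write $[a,b]$ for an interval of integers and set $[b]=[1,b]$. The indicator vector of a set $S$ is $\mathbf 1_S$, the unit vectors are $e_t$, and $|Y|$ is the coordinate sum of a vector $Y$. The cycle $C_n$ has node set $[n]$ in the natural cyclic order. A set of nodes is *stable* if it contains no edge.

### 2.2. Toric ideals and faces

For a finite set $V\subset\mathbb Z^r$, let $\mathbb K[V]=\mathbb K[yx^v:v\in V]$, graded by the exponent of $y$. The toric ideal $I_V$ is the kernel of the map $z_v\mapsto yx^v$. Affinely isomorphic sets have the same toric ideal.

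A *fiber* is the set of all monomials in the $z_v$ with a given image. For any term order, the initial ideal of $I_V$ is spanned by the monomials that are not the least in their fiber. A standard graded algebra is *Koszul* if $\mathbb K$ has a linear free resolution over it. A quadratic Gröbner basis, in any system of coordinates, implies the Koszul property.

A *face* of $V$ is the subset on which some linear functional attains its maximum. We use two known results.

**Proposition 2.1** ([OHH00]). *Let $F$ be a face of $V$. Then $\mathbb K[F]$ is a graded algebra retract of $\mathbb K[V]$. Each of the following properties passes from $V$ to $F$: the ideal is generated in degree at most $d$; the ideal has a quadratic Gröbner basis; the ring is normal; the ring is Koszul.*

**Proposition 2.2** ([Her77], [OHH00]). *Let $P\subset R$ be a graded algebra retract of standard graded algebras, with retraction $\varepsilon:R\to P$. If $R$ is Koszul, then $P$, viewed as an $R$-module through $\varepsilon$, has a linear free resolution.*

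### 2.3. Characteristic imsets

Let $\mathrm{pa}(v)$ be the set of parents of a node $v$ in a DAG $D$. For each set $S$ of at least two nodes, define
$$c_D(S)=\begin{cases}1&\text{if } S\setminus\{v\}\subseteq \mathrm{pa}(v)\text{ for some }v\in S,\\0&\text{otherwise.}\end{cases}$$
Let $\mathcal C(G)$ be the set of vectors $c_D$ for which $D$ has skeleton $G$. Then $\mathrm{CIM}_G=\mathrm{conv}\,\mathcal C(G)$, $I_G=I_{\mathcal C(G)}$ and $R_G=\mathbb K[\mathcal C(G)]$.

**Lemma 2.3.** *If $H$ is an induced subgraph of $G$, then $\mathcal C(H)$ is affinely isomorphic to a face of $\mathcal C(G)$.*

*Proof.* It suffices to treat $H=G-v$. If $v$ is a sink of $D$ and $v\in S$, then $c_D(S)=1$ exactly when all other elements of $S$ are neighbors of $v$. Fixing these 0/1 values for all $S\ni v$ defines a face of $\mathcal C(G)$.

For $v\notin S$ we always have $c_D(S)=c_{D-v}(S)$. So forgetting the fixed coordinates maps the face injectively into $\mathcal C(H)$. The map is onto, because $v$ can be added as a sink to any DAG with skeleton $H$. ∎

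We call $v$ a *collider* of $D$ if $|\mathrm{pa}(v)|\ge2$. The *state* of $v$ is $\mathrm{pa}(v)$ if $v$ is a collider, and the symbol $*$ otherwise.

**Lemma 2.4.** *Let $G$ be triangle-free. Then $\mathcal C(G)$ is affinely isomorphic to the set of vectors that list the indicators of the states of all nodes. In particular, restricting each node to a set of allowed states defines a face, or the empty set.*

*Proof.* The coordinates with $|S|=2$ are constant on $\mathcal C(G)$. A coordinate with $|S|\ge3$ vanishes unless $S=A\cup\{v\}$ for a set $A$ of neighbors of $v$. In that case $v$ is unique, since $G$ has no triangle, and
$$c_D(A\cup\{v\})=\sum_{B\supseteq A}\mathbb 1[\mathrm{pa}(v)=B].$$
This change of coordinates is unitriangular. The indicator of $*$ is one minus the sum of the other indicators at $v$. ∎

Let $\mathcal S_n$ be the family of nonempty stable sets of $C_n$. The next description is known [LRS22]; we include the short proof.

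**Lemma 2.5.** *For $n\ge4$, the set $\mathcal C(C_n)$ is affinely isomorphic to $\{\mathbf 1_S:S\in\mathcal S_n\}$.*

*Proof.* By Lemma 2.4 we only need to record the set of colliders. This set is stable, and it is nonempty because every DAG has a sink. Conversely, a set $S\in\mathcal S_n$ cuts the cycle into arcs, each with an interior node. Orienting every arc away from one of its interior nodes gives a DAG whose set of colliders is $S$. ∎

From now on we regard $I_{C_n}$ as the kernel of the map $z_S\mapsto y\prod_{i\in S}x_i$, where $S\in\mathcal S_n$.

## 3. Cycles on four and five nodes

The two smallest cycles already show why the result for trees does not carry over.

**Example 3.1.** The six sets in $\mathcal S_4$ affinely span $\mathbb R^4$, so $I_{C_4}$ is a prime ideal of height one. It contains the irreducible binomial
$$z_{13}z_2z_4-z_{24}z_1z_3,$$
and is therefore generated by this cubic.

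**Example 3.2.** The family $\mathcal S_5$ consists of five singletons and the pairs $13,35,25,24,14$, which are the edges of a pentagram. Fix any term order. Choose the pair $ab$ for which $z_{ab}\prod_{l\ne a,b}z_l$ is largest, and let $ca$ and $bd$ be the two neighboring edges of the pentagram. Then
$$z_{ca}z_b\prec z_{ab}z_c,\qquad z_{bd}z_a\prec z_{ab}z_d.$$
These four monomials form two complete fibers. The monomials $z_{ca}z_d$, $z_{bd}z_c$ and all products of two singleton variables are alone in their fibers.

Hence no quadratic divisor of $z_{ca}z_bz_d$ or of $z_{bd}z_az_c$ lies in the initial ideal. These two cubics belong to the same fiber, so one of them is a minimal generator of the initial ideal. Thus $I_{C_5}$ has no quadratic Gröbner basis.

## 4. Combinatorial properties of stable sets

Throughout this section $n\ge4$ and $m=n-1$. We first recall a normal form on the path $[m]$, and then study exchanges between stable sets that contain $n$ and stable sets that do not.

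### 4.1. Sorting on a path

A subset of $[m]$, possibly empty, is *sparse* if it has no two consecutive elements. A vector $Y\in\mathbb N^m$ is *$q$-feasible* if $Y_j+Y_{j+1}\le q$ for all $j\in[m-1]$. A sum of $q$ indicator vectors of sparse sets is $q$-feasible.

Given a $q$-feasible $Y$, write the word $1^{Y_1}2^{Y_2}\cdots m^{Y_m}$ and deal its letters cyclically to $q$ sets. We denote the resulting multiset of sets by $\mathrm{sort}_q(Y)$, and call such a multiset *sorted*. This is the sorting of [Stu96, Chapter 14], applied to sparse sets as in [EHQ19]. For $A\subseteq[m]$ put
$$h(A)=\sum_I|A\cap I|^2,$$
where $I$ runs over the subintervals of $[m]$.

**Lemma 4.1.** *Let $Y$ be $q$-feasible.*

1. *The members of $\mathrm{sort}_q(Y)$ are sparse, their indicator vectors sum to $Y$, and their sizes differ by at most one.*
2. *A multiset of sparse sets is sorted if and only if $\big||A\cap I|-|B\cap I|\big|\le1$ for all members $A,B$ and all intervals $I$. In particular, it is sorted if and only if all its pairs are.*
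3. *Among the multisets of $q$ sparse sets with sum $Y$, the sorted one is the unique minimizer of $\sum h(A)$.*

*Proof.* The letters $j$ and $j+1$ occupy at most $q$ consecutive positions of the word, so they are dealt to different sets. The letters in an interval $I$ also occupy consecutive positions. This proves (1) and the forward implication of (2).

Now assume the inequalities in (2), and let $F_A(j)=|A\cap[j]|$. The function $F_A-F_B$ takes values in $\{-1,0,1\}$. It cannot take both $1$ and $-1$, since the interval between two such positions would violate the inequality. So the members can be ordered with
$$F_{A_1}\ge\dots\ge F_{A_q}\ge F_{A_1}-1.$$
These functions are determined by their sum, hence by $Y$. This proves (2).

For (3), a sum of $q$ squares of integers with fixed total is least exactly when the integers differ by at most one. Apply this to every interval and use (2). ∎

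### 4.2. Splits

We call $S\in\mathcal S_n$ *marked* if $n\in S$, and *unmarked* otherwise. The unmarked sets are the nonempty sparse sets. The marked sets are the sets $B\cup\{n\}$ with $B\subseteq[2,m-1]$ sparse. Separating the variables according to one node is also the starting point of [EN13, Section 8].

Let $u=z_{S_1}\cdots z_{S_k}$ have $p$ marked and $q$ unmarked factors, and put
$$Y(u)=\sum_{S_i\text{ unmarked}}\mathbf 1_{S_i},\qquad Z(u)=\sum_{S_i\text{ marked}}\mathbf 1_{S_i\setminus\{n\}}.$$
The fiber of $u$ is determined by $p$, $q$ and $X=Y(u)+Z(u)$, and it determines these data.

**Definition 4.2.** A *split* of the fiber $(X,p,q)$ is a pair $(Y,Z)$ of vectors in $\mathbb N^m$ such that

- $Y+Z=X$;
- $Y$ is $q$-feasible and $|Y|\ge q$;
- $Z$ is $p$-feasible and $Z_1=Z_m=0$.

The pair $(Y(u),Z(u))$ is a split, which we call the split of $u$. Conversely, by Lemma 4.1(1), every split comes from the monomial
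$$\sigma(Y,Z)=\prod_{A\in\mathrm{sort}_q(Y)}z_A\prod_{B\in\mathrm{sort}_p(Z)}z_{B\cup\{n\}}.$$
The condition $|Y|\ge q$ guarantees that the sets $A$ are nonempty. The numbers $p$ and $q$ in this notation are always those of the fiber under consideration.

For $2\le t\le s\le m-1$, define
$$\delta_{t,s}=e_t-e_{t+1}+\dots+(-1)^{s-t}e_s.$$
A monomial $u$ *admits* $[t,s]$ if $(Y(u)+\delta_{t,s},\,Z(u)-\delta_{t,s})$ is again a split of its fiber.

**Definition 4.3.** Let $2\le t\le s\le m-1$. An *exchange triple* for $[t,s]$ is a triple $(A,B,C)$ of sets in $\mathcal S_n$, not necessarily distinct, with the following properties.

- The set $A$ is unmarked, $B$ is marked, and $t-1\notin A$.
- For $j\in[t,s]$, we have $j\in B\setminus A$ if $j-t$ is even, and $j\in A\setminus B$ if $j-t$ is odd.
- The set $C$ contains neither $s$ nor $s+1$. It is unmarked if $s-t$ is even, and marked if $s-t$ is odd.

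**Lemma 4.4.** *If $(A,B,C)$ is an exchange triple for $[t,s]$, then the product $v$ of the distinct variables among $z_A,z_B,z_C$ admits $[t,s]$.*

*Proof.* Write $(Y,Z)$ for the split of $v$ and $\delta=\delta_{t,s}$. The positive entries of $\delta$ lie in $B$ and the negative ones lie in $A$. So $Y+\delta$ and $Z-\delta$ are nonnegative.

Only two sums of consecutive entries can increase. The first is $Y_{t-1}+Y_t$. It grows by one, and it has room to do so because $A$ contains neither $t-1$ nor $t$. The second is $Y_s+Y_{s+1}$ if $s-t$ is even, and $Z_s+Z_{s+1}$ if $s-t$ is odd. It also grows by one, and it has room because of $C$.

Finally, $\delta_1=\delta_m=0$ and $|\delta|\ge0$. ∎

The next proposition says that three factors suffice to detect that a split can be improved.

**Proposition 4.5.** *Let $u$ have split $(Y,Z)$. Suppose that its fiber has a split $(Y',Z')$ with $Z'$ lexicographically smaller than $Z$. Then some factors of $u$ form an exchange triple.*

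*Proof.* Put $\Delta=Y'-Y=Z-Z'$, and let $t$ be the first index with $\Delta_t\ne0$. Then $\Delta_t>0$. Since $\Delta_1=\Delta_m=0$, we have $2\le t\le m-1$.

As $Z_t>0$, some marked factor $B$ contains $t$. As
$$Y_{t-1}+Y_t<Y'_{t-1}+Y'_t\le q,$$
some unmarked factor $A$ contains neither $t-1$ nor $t$.

Call $j\in[t,m-1]$ *tight* if either $j-t$ is even and $Y_j+Y_{j+1}=q$, or $j-t$ is odd and $Z_j+Z_{j+1}=p$. We claim that whenever $t,\dots,j-1$ are all tight,

- $\Delta_j>0$ and $j\in B\setminus A$, if $j-t$ is even;
- $\Delta_j<0$ and $j\in A\setminus B$, if $j-t$ is odd.

This holds for $j=t$. Assume that it holds for $j$ and that $j$ is tight.

If $j-t$ is even, then $Y'_j>Y_j$ and $Y'_j+Y'_{j+1}\le q=Y_j+Y_{j+1}$, so $\Delta_{j+1}<0$. By tightness every unmarked factor contains $j$ or $j+1$, so $j+1\in A$. Since $B$ is stable, $j+1\notin B$.

If $j-t$ is odd, then $Z'_j>Z_j$ and $Z'_j+Z'_{j+1}\le p=Z_j+Z_{j+1}$, so $\Delta_{j+1}>0$. Every marked factor contains $j$ or $j+1$, so $j+1\in B$. Since $A$ is stable, $j+1\notin A$. This proves the claim.

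Because $\Delta_m=0$, some index in $[t,m-1]$ is not tight. Let $s$ be the first one. Then some factor $C$ contains neither $s$ nor $s+1$, with $C$ unmarked if $s-t$ is even and marked otherwise. By the claim, $(A,B,C)$ is an exchange triple for $[t,s]$. ∎

## 5. Algebraic properties of characteristic imset ideals

### 5.1. Setup

We keep the notation of Section 4, and extend $h$ to monomials by
$$h(z_{S_1}\cdots z_{S_k})=\sum_i h(S_i\setminus\{n\}).$$
We compare monomials first by degree, then by $Z(u)$ in lexicographic order, then by $h(u)$, and finally by any fixed term order. The first three statistics are additive, so this defines a term order $\prec$.

Consider two sets of binomials in $I_{C_n}$.

- $\mathrm{Sort}$ consists of the nonzero binomials $u-\sigma(Y(u),Z(u))$, where $u$ is a product of two marked or of two unmarked variables.
- $\mathrm{Shift}$ consists of the binomials $u-\sigma(Y(u)+\delta_{t,s},\,Z(u)-\delta_{t,s})$, where $u$ is squarefree of degree two or three and admits $[t,s]$.

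In both cases $u$ is the initial term. For $\mathrm{Sort}$ this follows from Lemma 4.1(3), and for $\mathrm{Shift}$ it holds because $Z$ decreases lexicographically. All these initial terms are squarefree, since a pair of equal sets is sorted.

**Example 5.1.** Let $n=5$. The triple $(\{4\},\{3,5\},\{2\})$ is an exchange triple for $[3,3]$. It gives the element of $\mathrm{Shift}$
$$z_{35}z_2z_4-z_{24}z_3z_5=z_4(z_{35}z_2-z_{25}z_3)+z_3(z_{25}z_4-z_{24}z_5).$$
This cubic is a combination of quadrics in $I_{C_5}$. However, both quadratic divisors of its initial term that involve $z_{35}$ are least in their fibers, and so is $z_2z_4$.

### 5.2. Main results

**Theorem 5.2.** *For $n\ge4$, the set $\mathrm{Sort}\cup\mathrm{Shift}$ is a Gröbner basis of $I_{C_n}$ with respect to $\prec$.*

*Proof.* By Lemma 4.1(3), the least monomial of a fiber is $\sigma(Y,Z)$, where $(Y,Z)$ is the split with lexicographically least $Z$. Let $u$ be any other monomial of the fiber.

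If $Z(u)\ne Z$, then Proposition 4.5 and Lemma 4.4 show that $u$ is divisible by the initial term of an element of $\mathrm{Shift}$. If $Z(u)=Z$, then the marked factors (with $n$ removed) or the unmarked factors of $u$ are not sorted. By Lemma 4.1(2), $u$ is divisible by the initial term of an element of $\mathrm{Sort}$. ∎

**Corollary 5.3.** *For $n\ge4$, the polytope $\mathrm{CIM}_{C_n}$ has a regular unimodular triangulation whose minimal non-faces have at most three elements. The ring $R_{C_n}$ is normal.*

*Proof.* The initial ideal is squarefree and generated in degree at most three. Apply [Stu96, Corollary 8.9 and Proposition 13.15]. ∎

**Theorem 5.4.** *For $n\ge5$, the ideal $I_{C_n}$ is generated by quadrics.*

*Proof.* A *move* replaces two factors of a monomial by two factors whose product has the same image. We must connect every monomial by moves to the least monomial of its fiber.

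The moves in $\mathrm{Sort}$ preserve the split and decrease $h$, so they lead from $u$ to $\sigma(Y(u),Z(u))$. It therefore suffices to show that, if $Z(u)$ is not lexicographically least, some sequence of moves decreases it.

By Proposition 4.5, some factors of $u$ form an exchange triple $(A,B,C)$ for an interval $[t,s]$. Put $E=A$ if $s-t$ is even, and $E=B$ otherwise. Then $s\notin E$, and $E$ and $C$ are both marked or both unmarked. We distinguish three cases.

*Case 1: $s+1\notin E$.* Then $(A,B,E)$ is an exchange triple. By Lemma 4.4 the monomial $z_Az_B$ admits $[t,s]$, so a single move decreases $Z$.

In the remaining cases $s+1\in E$, so $E\ne C$. Define
$$E'=(E\cap[s])\cup(C\setminus[s]),\qquad C'=(C\cap[s])\cup(E\setminus[s]).$$
Both sets are stable. Indeed, neither $E$ nor $C$ contains $s$, and either both avoid $1$ or both avoid $n$. The set $C'$ is nonempty because it contains $s+1$.

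*Case 2: $s+1\in E$ and $E'\neq\varnothing$.* Replacing $E,C$ by $E',C'$ is a move that preserves the split. The set $E'$ agrees with $E$ on $[s]$ and does not contain $s+1$. So the new monomial falls under Case 1.

*Case 3: $s+1\in E$ and $E'=\varnothing$.* Then $E$ is unmarked, so $E=A$. Since $A\cap[s]=\varnothing$, we get $s=t$ and $\min A=t+1$. Moreover $C\subseteq[t-1]$. If $t-1\notin C$, then $(C,B,C)$ is an exchange triple for $[t,t]$, and Case 1 applies. So assume $\max C=t-1$.

If $|A|\ge2$, transfer $\max A$ from $A$ to $C$. Otherwise, if $|C|\ge2$, transfer $\min C$ from $C$ to $A$. Either transfer is a move that preserves the split and leads to Case 2. We are left with $A=\{t+1\}$ and $C=\{t-1\}$.

Suppose first that $t\le m-2$, and let $T=B\cap\{t,t+2\}$. Replace $B,A$ by
$$(B\setminus T)\cup\{t+1\},\qquad T.$$
The first set is stable because $t+1$ is not adjacent to $n$, and the second is nonempty and unmarked. This move decreases $Z_t$ and leaves the earlier entries of $Z$ unchanged.

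Suppose now that $t=m-1$. Since $n\ge5$, we have $t-1=n-3\ge2$, so $t-1$ is not adjacent to $n$. Let $T=B\cap\{t-2,t\}$, and replace $B,C$ by
$$B_1=(B\setminus T)\cup\{t-1\},\qquad T.$$
Then replace $B_1,A$ by $B\setminus T$ and $\{t-1,t+1\}$. All these sets lie in $\mathcal S_n$. Together the two moves replace $Z$ by $Z-\mathbf 1_T$, which is lexicographically smaller. ∎

We now show that the cubics in Theorem 5.2 cannot be avoided. The argument isolates one strand of a second grading, in the spirit of [Blu01]. This strand is an edge ideal that has no linear resolution, as in Fröberg's theorem [Frö90].

**Theorem 5.5.** *For $n\ge4$, the ring $R=R_{C_n}$ is not Koszul.*

*Proof.* Define the *level* of a monomial $y^kx^a\in R$ to be $|a|-k$. The generator belonging to $S$ has level $|S|-1\ge0$. Write $R^{(\ell)}$ for the part of level $\ell$. Then
$$P=R^{(0)}=\mathbb K[yx_1,\dots,yx_n]$$
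is a polynomial ring. It is a retract of $R$, and the retraction has kernel $\bigoplus_{\ell\ge1}R^{(\ell)}$.

The $P$-module $M=R^{(1)}$ is generated by the monomials $yx_ix_j$ for which $ij$ is not an edge of $C_n$. Setting $y=1$ identifies $P$ with $\mathbb K[x_1,\dots,x_n]$ and $M$ with the ideal
$$J=\langle x_ix_j: i\neq j,\ ij\text{ is not an edge of }C_n\rangle.$$
Under this identification, degree $d$ in $J$ corresponds to degree $d-1$ in $M$.

The ideal $J$ is the Stanley–Reisner ideal of $C_n$, regarded as a one-dimensional simplicial complex. Hochster's formula [MS05, Corollary 5.12] gives
$$\dim\mathrm{Tor}_i(J,\mathbb K)_n=\dim\widetilde H^{\,n-i-2}(C_n;\mathbb K),$$
which equals $1$ for $i=n-3$. Hence
$$\mathrm{Tor}^P_{n-3}(M,\mathbb K)_{n-1}\ne0.\tag{1}$$

Let $F_\bullet$ be the minimal free resolution of $P$ over $R$, graded by both degree and level. We have $F_0=R$, and for $i\ge1$ all generators of $F_i$ have level at least one. So for $i\ge1$ the level-one part $F_i^{(1)}$ is the free $P$-module on the generators of level one. Since $P$ has no part of level one, the sequence
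$$\cdots\to F_2^{(1)}\to F_1^{(1)}\to M\to0$$
is exact. Its differentials have entries of positive degree, so it is the minimal free resolution of $M$ over $P$.

By (1), the module $F_{n-2}$ has a generator of degree $n-1$. Thus $F_\bullet$ is not linear, and $R$ is not Koszul by Proposition 2.2. ∎

*Proof of Theorem 1.1.* Part (1) is Theorem 5.2. Part (2) is Theorem 5.4 together with Example 3.1. Part (3) is Theorem 5.5. ∎

### 5.3. Other skeletons

*Proof of Theorem 1.2.* A graph that is not chordal has an induced cycle $C_n$ with $n\ge4$. Then $R_G$ is not Koszul, by Lemma 2.3, Proposition 2.1 and Theorem 5.5.

A triangle-free chordal graph is a forest. So it remains to show that the ideal of a forest has a quadratic Gröbner basis. For trees this is the main result of [HJPS22]. Any forest is an induced subgraph of a tree, obtained by joining a new node to one node of each component. The claim now follows from Lemma 2.3 and Proposition 2.1. ∎

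We do not determine which chordal graphs with triangles have a Koszul ring.

For our last theorem we use acyclicity to exclude unwanted 0/1-vectors, with one cycle for each of them.

*Proof of Theorem 1.3.* Let $V\subseteq\{0,1\}^r$ be nonempty. After appending zero coordinates, we may assume that $r\ge2$ and $V\ne\{0,1\}^r$. Construct $G$ as follows.

- For each $i\in[r]$, take a node $w_i$ with two pendant leaves.
- For each $f\in\{0,1\}^r\setminus V$, take a cycle $a_{f,1},b_{f,1},\dots,a_{f,r},b_{f,r}$ of length $2r$.
- Attach one leaf to each $a_{f,i}$, and join $a_{f,i}$ to $w_i$.

This graph is bipartite. One side consists of the nodes $a_{f,i}$ and the leaves of the $w_i$.

For $\xi\in\{0,1\}^r$, define an orientation $D_\xi$ of $G$, reading indices modulo $r$.

- Every leaf points to its neighbor, and $b_{f,i}\to a_{f,i+1}$.
- We have $a_{f,i}\to w_i$ if $\xi_i=1$, and $w_i\to a_{f,i}$ otherwise.
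- We have $a_{f,i}\to b_{f,i}$ if $\xi_i=f_i$, and $b_{f,i}\to a_{f,i}$ otherwise.

No leaf lies on a directed cycle. Neither does $w_i$, because it is either a sink or has only leaves as parents. The cycle belonging to $f$ is directed exactly when $\xi=f$. Hence $D_\xi$ is acyclic if and only if $\xi\in V$.

In $D_\xi$, the leaves and the nodes $b_{f,i}$ have state $*$. Each node $v$ of the form $w_i$ or $a_{f,i}$ is a collider, and its parent set $\Pi_v(\xi_i)$ depends only on $\xi_i$. Moreover $\Pi_v(0)\ne\Pi_v(1)$. By Lemma 2.4, restricting every such $v$ to these two states defines a face $F$ of $\mathcal C(G)$.

Let $D$ be a DAG with $c_D\in F$, and define $\xi$ by $\mathrm{pa}(w_i)=\Pi_{w_i}(\xi_i)$. The orientation of the edge $w_ia_{f,i}$ forces $\mathrm{pa}(a_{f,i})=\Pi_{a_{f,i}}(\xi_i)$. Every edge of $G$ contains some $w_i$ or some $a_{f,i}$, so $D=D_\xi$. Therefore
$$F=\{c_{D_\xi}:\xi\in V\}.$$
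On $F$, each state indicator is constant or equals $\xi_i$ or $1-\xi_i$ for some $i$, and every $\xi_i$ occurs. By Lemma 2.4, the map $\xi\mapsto c_{D_\xi}$ is an affine isomorphism from $V$ to $F$. ∎

**Corollary 5.6.** *For every $d$ there is a bipartite graph $G$ such that $I_G$ is not generated in degree less than $d$. There is also a bipartite graph $G$ such that $R_G$ is not normal.*

*Proof.* By Theorem 1.3 and Proposition 2.1, it suffices to exhibit sets of 0/1-vectors with these properties. For $d\ge2$, the indicator vectors of the edges of $C_{2d}$ have a principal toric ideal, generated in degree $d$.

For the second claim we use a standard example [OH98]. Take the edges of the triangles $123$ and $567$ together with the edges $34$ and $45$. The vector
$$\mathbf 1_{123567}=\mathbf 1_{12}+\mathbf 1_{34}-\mathbf 1_{45}+\mathbf 1_{56}+\mathbf 1_{57}$$
lies in the lattice generated by the edges, in degree three. Twice this vector is the sum of the six triangle edges. However, it is not a sum of three edges, since two disjoint triangles have no perfect matching. So the toric ring is not normal. ∎
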